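\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\cc}{cc}
\newcommand{\calM}{\mathcal{M}}

\title{Sharp bounds on the track number of line graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{track number} $\tau(G)$ and the \emph{chordal covering number} $\cc(G)$ count how many interval graphs, respectively chordal graphs, are needed to cover $G$. Let $\sigma(n)$ be the least $k$ for which there are at least $n$ maximal intersecting families on $k$ points. We show that, for every graph $G$ of large chromatic number $n$, both parameters of the line graph $L(G)$ lie in $\{\sigma(n)-1,\sigma(n)\}$. In particular, both are $\lg\lg n+\frac12\lg\lg\lg n+O(1)$. This proves a sharp form of a lower bound suspected by Rajendraprasad [J.~Combinatorics, 2018]. Both values occur, and we determine asymptotically the threshold between them: the largest chromatic number of a graph with $\tau(L(G))\le k$ is $(2+o(1))\mu(k)$, where $\mu(k)$ is a weighted count of maximal intersecting families. As a consequence we obtain the exact value of $\tau(L(K_n))$ for almost all $n$.

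\medskip\noindent
MSC codes: 05C62, 05C15, 05C70, 05D05.
\end{abstract}

\section{Introduction}

Following Gy\'arf\'as and West \cite{GW}, we write $\tau(G)$ for the \emph{track number} of a graph $G$, the least $k$ such that $G$ is a union of $k$ interval graphs. Allowing chordal graphs gives the \emph{chordal covering number} $\cc(G)\le\tau(G)$. Milans, Stolee and West \cite{MSW} proved that $\tau(L(K_n))=\Omega(\lg\lg n/\lg\lg\lg n)$, settling a conjecture of Heldt, Knauer and Ueckerdt. Rajendraprasad \cite{R} improved this to
\[
\lg\lg n-o(1)\le\cc(L(K_n))\le\tau(L(K_n))\le\lg\lg n+\tfrac12\lg\lg\lg n+O(1).
\]
He also proved that $\cc(L(G))\ge\lg\lg\chi(G)+1$ for triangle-free $G$, and that $\cc(L(G))$ tends to infinity with $\chi(G)$ in general. The general bound passes through a Ramsey theorem of tower type, and he suspected that it could be raised to $\Omega(\lg\lg\chi(G))$.

In this paper we first determine both parameters to within one. Let $\calM_k$ be the set of maximal intersecting families of subsets of $[k]=\{1,\dots,k\}$, and put
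\[
\lambda(k)=|\calM_k|,\qquad \sigma(n)=\min\{k:\lambda(k)\ge n\}.
\]
It is known that $\sigma(n)=\lceil\lg\lg n+\frac12\lg\lg\lg n+\frac12\lg(2\pi)+o(1)\rceil$; see \cite{J}.

\begin{theorem}\label{thmOne}
If $n=\chi(G)$ is sufficiently large, then
\[
\sigma(n)-1\le\cc(L(G))\le\tau(L(G))\le\sigma(n).
\]
For every $n\ge2$, some graph of chromatic number $n$ has $\cc(L(G))=\sigma(n)$.
\end{theorem}

The lower value is attained as well, so $\chi(G)$ alone does not determine $\tau(L(G))$. Our second result describes the chromatic numbers for which one track can be saved.

\begin{definition}
A \emph{labelling} of $F\in\calM_k$ gives a label $z(A,i)$ to each pair in which $A$ is a minimal member of $F$ and $i\in A$. Different elements $i$ use disjoint sets of labels. Any two minimal members $A,B$ must \emph{agree}, that is, $z(A,i)=z(B,i)$ for some $i\in A\cap B$. Let $c(F)$ be the largest number of distinct labels in a labelling of $F$, and let
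\[
\mu(k)=\sum_{F\in\calM_k}c(F).
\]
\end{definition}

\begin{theorem}\label{thmTwo}\leavevmode
\begin{enumerate}[\rm(i)]
\item For every $k\ge1$ and $n\le2\mu(k)$, we have $\tau(L(K_n))\le k$.
\item For sufficiently large $k$, every graph $G$ with $\tau(L(G))\le k$ satisfies
\[
\chi(G)\le2\mu(k)+k^{2/3}\lambda(k)=\bigl(2+O(k^{-1/3})\bigr)\mu(k).
\]
\end{enumerate}
\end{theorem}

For example, $\lambda(4)=12$ and $\mu(4)=32$. So four tracks suffice for $L(K_{64})$, whereas the bound $\sigma(n)$ guarantees this only up to $L(K_{12})$.

\begin{corollary}\label{corExact}
For all $n$ outside a set of natural density zero,
\[
\tau(L(K_n))=\min_{\chi(G)=n}\tau(L(G))=\min\{k:2\mu(k)\ge n\}.
\]
\end{corollary}

\subsection{Notation and preliminaries}

Graphs are finite and simple, and $\lg$ is the binary logarithm. The graphs in a cover of $L(G)$ are taken to be spanning, and we identify their vertices with the edges of $G$. An edge incident with $v$ is a \emph{$v$-edge}. A clique of $L(G)$ is a star or a triangle of $G$.

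For $A\subseteq[k]$ we write $\bar A=[k]\setminus A$, $A+i=A\cup\{i\}$ and $A-i=A\setminus\{i\}$. A family is \emph{intersecting} if any two members, possibly equal, have a common element. A member of $\calM_k$ is closed under supersets and contains exactly one set from each pair $A,\bar A$. Hence two different members of $\calM_k$ have a pair of disjoint minimal members, one from each.

\subsection{Background}

Esperet, Gimbel and King \cite{EGK} considered collections of orientations of $G$ in which any two edges with a common end are, in some orientation, both directed towards that end. Each orientation gives a disjoint union of cliques in $L(G)$, and these cover $L(G)$. Janzer \cite{J} showed that the least number of such orientations is $\sigma(\chi(G))$. The function $\sigma$ had appeared earlier in the theorem of Ho\c sten and Morris \cite{HM} on the order dimension of $K_n$. Thus the upper bound in Theorem~\ref{thmOne} is known.

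Janzer records, for each $v$-edge, the set of orientations in which it is directed towards $v$, and colours $v$ by a maximal intersecting family containing these sets. Our lower bounds start from this idea. For interval and chordal covers the corresponding sets need not intersect, and the work lies in controlling the exceptions.

Brouwer, Mills, Mills and Verbeek \cite{BMMV} proved that $\lg\lambda(k)\sim2^k/\sqrt{2\pi k}$. In particular,
\begin{equation}\label{eqGrowth}
\lambda(k+1)\ge4^k\lambda(k)\quad\text{for large }k.
\end{equation}
Call $i$ \emph{essential} for $F\in\calM_k$ if it lies in a minimal member of $F$. One label for each essential element gives a labelling, and $i$ is inessential for exactly $\lambda(k-1)$ families. Therefore
\begin{equation}\label{eqMu}
(1-o(1))\,k\lambda(k)\le\mu(k)\le k2^k\lambda(k).
\end{equation}

\section{Chordal covering number of line graphs}

\begin{lemma}\label{lemChordal}
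If $\cc(L(G))\le k$, then $V(G)$ can be partitioned into $\lambda(k)$ classes so that every subset $W$ of a class spans at most $5k2^{k-1}|W|$ edges. Consequently $\chi(G)\le(5k2^k+1)\lambda(k)$.
\end{lemma}

\begin{proof}
Let $H_1,\dots,H_k$ be a chordal cover. Order the vertices of each $H_i$ so that the earlier neighbours of every vertex form a clique \cite{FG}. As in \cite{R}, we use this order to orient $G$, although by a different rule. If $e$ and its earlier neighbours have a common end, direct $e$ towards such an end. Otherwise they form a triangle, and we direct $e$ arbitrarily.

Fix $v$. A $v$-edge directed away from $v$ has at most one earlier neighbour that is a $v$-edge. So a clique of $H_i$ contains at most two $v$-edges directed away from $v$. Let $S_v(e)$ be the set of indices $i$ for which $e$ is directed towards $v$. It follows that, in each $H_i$, a $v$-edge $e$ has at most two earlier neighbours $f$ at $v$ with $S_v(e)\cap S_v(f)=\emptyset$. Hence any $m$ edges at $v$ include at most $2km$ unordered pairs with disjoint sets.

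Call $S$ \emph{heavy} at $v$ if $S_v(e)=S$ for at least $t=5k+1$ edges $e$. Two different disjoint heavy sets would give $t^2\le4kt$, and a heavy empty set would give $\binom t2\le2kt$. Both are false, so some $F_v\in\calM_k$ contains all the heavy sets. At most $5k2^{k-1}$ edges at $v$ have $S_v(e)\notin F_v$.

Partition the vertices according to $F_v$. For an edge $e=uv$ within a class, the sets $S_u(e)$ and $S_v(e)$ are disjoint, so one of them lies outside $F_u=F_v$. This proves the bound on the number of edges. Each class therefore induces a $5k2^k$-degenerate graph.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmOne}]
If $\cc(L(G))\le k=\sigma(n)-2$, then Lemma~\ref{lemChordal} and \eqref{eqGrowth} give $n\le\lambda(k+1)$, contrary to the definition of $\sigma(n)$.

For the last assertion, let $k=\sigma(n)-1$ and $t>5k2^k$. Let $G$ be complete $n$-partite with parts of size $t\lambda(k)$, and suppose that $\cc(L(G))\le k$. Each part has $t$ vertices in one class of Lemma~\ref{lemChordal}. As $n>\lambda(k)$, some class contains $K_{t,t}$, which has too many edges.
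\end{proof}

\section{Track number of line graphs}

We view a cover of $L(G)$ by $k$ interval graphs as an assignment, to every edge of $G$, of a closed interval on each of $k$ lines, called \emph{tracks}. Two edges \emph{meet} on a track if their intervals there intersect. An edge \emph{contains} a point if its interval does. Two edges meet on some track exactly when they have a common end.

\subsection{A construction for complete graphs}

\begin{proof}[Proof of Theorem~\ref{thmTwo}(i)]
We may take $n=2\mu(k)$. Partition the vertices into sets $V_F$ of size $2c(F)$, for $F\in\calM_k$, and fix a labelling of each $F$ with $c(F)$ labels. By Walecki's theorem, $K_{2c}$ decomposes into $c$ Hamiltonian paths (see \cite{A}). Decompose the clique on $V_F$ into Hamiltonian paths $P_z$, one for each label $z$ of $F$.

For every $v\in V_F$ and every $v$-edge $e$, we choose a minimal member $A_v(e)$ of $F$. If $e$ joins different parts, choose disjoint sets at its two ends. Otherwise $e$ lies in some $P_z$, say with $z=z(A,i)$. Since $A-i\notin F$, the family $F$ has a minimal member $B\subseteq\bar A+i$. Then $A\cap B=\{i\}$, which forces $z(B,i)=z$. Choose $A$ at one end of $e$ and $B$ at the other.

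On track $i$, for each $F$ and each label $z$ of $F$ used by $i$, mark points $(v,z)$, $v\in V_F$, consecutively in the order of $P_z$. Give $e$ the smallest interval containing $(v,z(A_v(e),i))$ for each end $v$ with $i\in A_v(e)$. If there is no such end, give $e$ a point outside all other intervals.

When both ends contribute, their points are consecutive. So two edges that meet share a marked point $(v,z)$, and both are $v$-edges. Conversely, any two $v$-edges $e,f$ meet, because $A_v(e)$ and $A_v(f)$ agree.
\end{proof}

\subsection{Extending intersecting families}

By an \emph{upset} we mean a nonempty intersecting family $U$ of subsets of $[k]$ that is closed under supersets. Let $Q(U)=\{F\in\calM_k:F\supseteq U\}$. A set $S$ is \emph{open} for $U$ if neither $S$ nor $\bar S$ is in $U$. An open set intersects every member of $U$. A \emph{pivot} of $U$ is a pair $(A,i)$ with $i\in A$ such that both $A$ and $\bar A+i$ are in $U$.

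\begin{lemma}\label{lemUpset}
Let $U$ be an upset with $d$ open sets.
\begin{enumerate}[\rm(a)]
\item $|Q(U)|\ge d/2+1$.
\item If $d>0$ and $\ell=1+\lg d$, then $\lg|Q(U)|\ge d/(12\ell^2)$.
\item For each $i$ there is $F^i\in Q(U)$ such that every pivot $(A,i)$ of $F^i$ is a pivot of $U$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Use induction on $d$. Adding a maximal open set $S$ gives an upset with $d-2$ open sets, and some further member of $Q(U)$ contains $\bar S$.

(b) All sets between two open sets $S\subseteq T$ are open, so $|T\setminus S|\le\lg d$. At least $d/2$ open sets have size at most $k/2$, and none is empty. We find an intersecting family of at least $d/(12\ell)$ of these. If $k\le3\ell$, take those containing a most frequent element. If $k>3\ell$, the open sets of size at most $k/3$ are pairwise intersecting, since disjoint open sets $S,T$ satisfy $|\bar T\setminus S|\le\lg d$. Either there are at least $d/4$ of them, or at least $d/4$ open sets have size in $(k/3,k/2]$ and a third of those share an element.

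Chains of open sets have at most $\ell$ members, so this intersecting family contains an antichain $\mathcal A$ of size at least $d/(12\ell^2)$. For different $S,T\in\mathcal A$, each of $S,\bar S$ intersects each of $T,\bar T$. Thus every choice of one of $S,\bar S$ for each $S\in\mathcal A$ extends to a member of $Q(U)$.

(c) As long as an open set exists, choose one that avoids $i$ and add all its supersets. Let $F^i$ be the result. Whenever $A$ is added, $A-i$ belongs to $F^i$ too. So neither of the two sets defining a pivot $(A,i)$ of $F^i$ was added.
\end{proof}

\subsection{The edges at one vertex}

Fix a representation of $L(G)$ on $k$ tracks. If a point lies in three $v$-edges, then every edge containing it is a $v$-edge. For each $v$, shrink every connected component of the set of such points to a single point, called a \emph{hub} of $v$. New intersections arise only between $v$-edges, so we still have a representation of $L(G)$. Now only $v$-edges contain a hub of $v$, and no segment of positive length lies in three $v$-edges. In particular, two hubs on one track lie in at most two common edges.

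On a given track, the \emph{component of $e$ at $v$} is its component in the intersection graph of the $v$-edges. An edge $e=uv$ is \emph{absorbed at $v$} on that track if its component at $v$ has at least three members and its component at $u$ has at most two.

\begin{lemma}\label{lemTrack}
The following statements hold for the $v$-edges on any one track.
\begin{enumerate}[\rm(a)]
\item An edge not containing a hub $z$ of $v$ meets at most two edges containing $z$.
\item Every edge meets at most five edges that are not absorbed at $v$.
\item If $|M|,|M'|\ge3$ and every member of $M$ meets every member of $M'$, then all these edges contain a common hub of $v$.
\item Let $|M|,|M'|\ge10$ and $\varepsilon\le1/20$. If all but at most an $\varepsilon$ fraction of the pairs in $M\times M'$ meet, then some hub of $v$ lies in all but at most a $6\varepsilon$ fraction of each of $M$ and $M'$.
\end{enumerate}
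\end{lemma}

\begin{proof}
(a) Three such edges would all contain the segment between $z$ and the given edge.

(b) Let $f=vw$. Among the other $v$-edges meeting $f$, set aside two that extend furthest left and two that extend furthest right. We show that every remaining one, $e=vu$, is absorbed at $v$. Its component at $v$ has at least three members. Suppose that a $u$-edge $g\ne e$ meets $e$ at a point $p$. Then $p$ is not a hub of $v$. So $f$ contains $p$, since otherwise $p$ lies in $e$ and in two of the edges set aside. Hence $g=uw$, and $g$ meets no $v$-edge except $e$ and $f$. It follows that one edge set aside lies entirely to the left of $g$, and another entirely to its right. Both meet $f$, so the interval of $f$ contains that of $g$. Every $u$-edge meeting $g$ therefore meets $f$, and is $e$ or $g$. The component of $e$ at $u$ is thus $\{e,g\}$.

(c) Two members of $M$ cannot be disjoint, as the segment between them would lie in every member of $M'$. The same holds for $M'$. By Helly's theorem all the intervals have a common point, which is a hub.

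(d) At least half the members of $M'$ miss at most $2\varepsilon|M|$ members of $M$ each. Apply (c) to three of them and their common neighbours in $M$. This gives a hub $z$ lying in at least $(1-6\varepsilon)|M|$ members of $M$. Obtain $z'$ for $M'$ in the same way. If $z\ne z'$, then by (a) at least $(0.7|M|-2)(0.7|M'|-2)\ge|M||M'|/4$ pairs do not meet, a contradiction.
\end{proof}

Let $Z$ be a set of hubs of $v$. Join two members of $Z$ if they are on the same track and some edge contains both. We call the resulting components \emph{groups}, and write $\gamma(Z)$ for their number. The \emph{$Z$-type} of a $v$-edge is the set of tracks on which it is absorbed at $v$ or contains a member of $Z$.

From now on $k$ is large and $q=\lfloor k^{2/3}/3\rfloor$. Asymptotic notation refers to $k\to\infty$ and is uniform in $G$ and $v$. The next lemma is the main step. It shows that every vertex resembles a vertex of the construction above.

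\begin{lemma}\label{lemLocal}
For every vertex $v$ there are an upset $U$ and a set $Z$ of hubs of $v$ such that the set $X$ of $v$-edges whose $Z$-type is not in $U$ satisfies
\[
\gamma(Z)+|X|\le\sum_{F\in Q(U)}(c(F)+q).
\]
\end{lemma}

\begin{proof}
All edges in this proof are $v$-edges, so any two of them meet on some track. Let $s(e)$ be the set of tracks on which $e$ is absorbed at $v$. Put
\[
K=k^3,\qquad r=\lceil k^{3/5}\rceil,\qquad\varepsilon=k^{-1/6}.
\]
If $v$ has degree less than $K$, take $U=\{[k]\}$ and $Z=\emptyset$. This works because $K\le\lambda(k)$. So assume that the degree is at least $K$.

\medskip\noindent\emph{Step 1: large pools.}
Let $U_0$ consist of the sets $A$ such that at least $K$ edges have $s(e)\subseteq A$. For each minimal $A\in U_0$, fix a set $M_A$ of $K$ such edges, called the \emph{pool} of $A$. Every other member of $U_0$ uses the pool of a minimal member contained in it.

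By Lemma~\ref{lemTrack}(b), any edge meets at most five members of $M_A$ on each track outside $A$. So for $A,B\in U_0$, at most $5kK$ pairs in $M_A\times M_B$ meet on a track outside $A\cap B$. As $5kK<K^2$, the family $U_0$ is an upset.

If $A\cap B=\{i\}$, then Lemma~\ref{lemTrack}(d) gives a hub on track $i$ that lies in all but at most $30k$ members of each pool. Only one hub on a track can lie in two thirds of a pool. So we may denote this hub by $z(A,i)=z(B,i)$. It is defined for every pivot $(A,i)$ of $U_0$; let $Z_0$ be the set of these hubs. By Lemma~\ref{lemTrack}(a),
\begin{equation}\label{eqMiss}
\text{an edge not containing $z(A,i)$ meets at most $30k+2$ members of $M_A$ on track $i$.}
\end{equation}

Let $D$ be the family of sets open for $U_0$, and let $d=|D|$. If $d>\lg^2k$, put $U=U_0$ and $Y=Z_0$, and skip Step 2. In this case Lemma~\ref{lemUpset}(b) gives $\lg|Q(U)|\ge3\sqrt d+\lg d$, so that
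\begin{equation}\label{eqLarge}
Kd\le|Q(U)|.
\end{equation}

\medskip\noindent\emph{Step 2: small pools.}
Suppose that $d\le\lg^2k$. Call track $i$ \emph{irregular} if $S\setminus T=\{i\}$ for some $S,T\in D$, and \emph{regular} otherwise. There are at most $d^2$ irregular tracks. For $S\in D$, let $R_S$ be the set of edges that contain no member of $Z_0$ on a track outside $S$.

Let $S\in D$ and let $i\in S$ be regular. The set $\bar S+i$ is not in $D$, and its complement is not in $U_0$. Therefore
\begin{equation}\label{eqRegular}
\bar S+i\in U_0.
\end{equation}
Take a minimal member $C\subseteq\bar S+i$ of $U_0$. It contains $i$. For $j\in C-i$, the set $C-j$ is not in $U_0$ by minimality, and not in $D$ because $(C-j)\setminus\bar S=\{i\}$. So $(C,j)$ is a pivot of $U_0$. By \eqref{eqMiss}, every member of $R_S$ meets all but $O(k^2)$ members of $M_C$ on track $i$. By Lemma~\ref{lemTrack}(c), any three members of $R_S$ then contain a hub that lies in two thirds of $M_C$. Hence, when $|R_S|\ge3$, all members of $R_S$ contain one hub $y(S,i)$ on track $i$. For other $S$ we leave $y(S,i)$ undefined.

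We now enlarge $U_0$ one set at a time. For the current upset $U$, let
\[
Y=Z_0\cup\{y(S,i):S\in D,\ \bar S\notin U,\ i\in S\text{ regular}\}.
\]
For $S\in D$, let $L_S\subseteq R_S$ be the set of edges $e$ with $s(e)\subseteq S$ that contain no member of $Y$ on a track outside $S$. As long as $U$ has an open set $S$ with $|L_S|\ge r$, take a maximal such $S$, choose a pool $M_S\subseteq L_S$ of size $r$, and then add $S$ to $U$. Since $L_S$ increases with $S$, the chosen set is a maximal open set. So $U$ remains an upset.

\begin{claim}
At any stage, let $S\in D$, let $M\subseteq L_S$ have size $r$, and let $B\in U$. Suppose that
\begin{enumerate}[\rm(i)]
\item $B\in U_0$, or
\item $B\notin U_0$, $B$ is $\bar S$ or of the form $\bar S+i$, and $\bar S$ was not added to $U$ before $B$.
\end{enumerate}
Then at most an $\varepsilon$ fraction of the pairs in $M\times M_B$ meet on a track outside $S\cap B$.
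\end{claim}

In case (i) we may assume that $B$ is minimal in $U_0$. Consider the tracks outside $B$, together with those $j\in B\setminus S$ for which $(B,j)$ is a pivot of $U_0$. On all these tracks combined, each member of $M$ meets $O(k^2)$ members of $M_B$. Any other track $j\in B\setminus S$ has $B-j\in D$. There are at most $d$ of these, and on each of them a member of $M_B$ meets at most five members of $M$. The fraction is thus $O(1/k+d/r)$.

In case (ii), every regular track $j$ lies in exactly one of $S$ and $B$. If $j\in B$, then $y(B,j)$ lies in all members of $M_B$ and in no member of $M$. If $j\in S$, then $y(S,j)$ lies in all members of $M$. It lies in no member of $M_B$, because it belonged to $Y$ when $M_B$ was chosen. In either case, one family has a common hub on track $j$, while the members of the other avoid this hub and are not absorbed. A member of the second family that meets the first family meets its member extending furthest left or its member extending furthest right. By Lemma~\ref{lemTrack}(b) and (a), there are at most ten such edges and at most twenty meeting pairs. On an irregular track outside $S\cap B$, at most $5r$ pairs meet. The fraction is thus $O(k/r^2+d^2/r)$. This proves the Claim.

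From here on, $U$, $Y$ and $L_S$ refer to the end of the process.

\medskip\noindent\emph{Step 3: the choice of $Z$.}
Let $(A,i)$ be a pivot of $U$. If $A$ and $\bar A+i$ are not both in $U_0$, apply the Claim at the moment when the later of them was added. With Step 1 and Lemma~\ref{lemTrack}(d), this shows that some hub $z(A,i)$ lies in all but at most a $6\varepsilon$ fraction of $M_A$. Likewise, $z(A,i)=z(B,i)$ whenever $B\in U_0$ and $A\cap B=\{i\}$. If $A\notin U_0$ and $i$ is regular, then $z(A,i)=y(A,i)$.

Let $Z$ consist of
\begin{itemize}
\item the hubs $z(A,i)$ for the pivots of $U$ in which $A$ is minimal in $U$, and
\item if Step 2 was performed, the hubs $y(S,i)$ for which $S$ is open for $U$.
\end{itemize}
Then $Y\subseteq Z$. Indeed, by \eqref{eqRegular}, a member of $Y$ not of the second kind equals $z(A',i)$ for a pivot of $U$ with $B=\overline{A'}+i\in U_0$. For a minimal member $A\subseteq A'$ of $U$, we have $z(A,i)=z(B,i)=z(A',i)$.

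If $A$ is minimal in $U$, then all but a $o(1)$ fraction of $M_A$ contain \emph{all} the hubs $z(A,i)$. For $A\in U_0$, the pivots of $U_0$ account for at most $30k^2$ exceptions. Further pivots arise only in Step 2 and have $A-i\in D$, so they account for a fraction at most $6\varepsilon d$. For $A\notin U_0$, exceptions occur only on irregular tracks, and form a fraction at most $6\varepsilon d^2$. Together with Lemma~\ref{lemTrack}(a), this gives the following.
\begin{itemize}
\item[$(*)$] Let $B\in U_0$ be minimal in $U$, and let $I$ be a set of tracks $i$ for which $(B,i)$ is a pivot of $U$. An edge that meets at least half of $M_B$ on tracks in $I$ contains $z(B,i)$ for some $i\in I$.
\end{itemize}

\medskip\noindent\emph{Step 4: the size of $X$.}
The $Z$-type of an edge $e\in X$ is contained in a maximal non-member $T$ of $U$. We first show that $T\in D$. Otherwise $B=\bar T$ is in $U_0$. By the maximality of $T$, the pair $(B,i)$ is a pivot of $U$ for every $i\in B$, so $B$ is minimal in $U$. The edge $e$ meets all but at most $5k$ members of $M_B$ on tracks in $B$. By $(*)$ its $Z$-type intersects $B$, a contradiction.

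If Step 2 was skipped, each $T\in D$ accounts for fewer than $K$ edges, and \eqref{eqLarge} gives $|X|\le|Q(U)|$. Otherwise $e\in L_T$, and $|L_T|<r$. When $T$ is open for $U$, this holds because the process stopped. When $\bar T\in U$, it follows from the Claim with $S=T$ and $B=\bar T$, since every pair meets on some track. In all cases
\begin{equation}\label{eqX}
|X|\le r\lg^2k\cdot|Q(U)|.
\end{equation}

\medskip\noindent\emph{Step 5: the number of groups.}
Let $p_i$ be the number of groups on track $i$ that contain a hub of the first kind in Step 3. Let $h_i$ be the number of hubs of the second kind on track $i$. Then $\gamma(Z)\le\sum_i(p_i+h_i)$.

Fix the families $F^i$ of Lemma~\ref{lemUpset}(c) for $U$. For $F\in Q(U)$, put $I_F=\{i:F^i=F\}$. We construct a labelling of $F$. Let $A$ be minimal in $F$ and let $i\in A$, so that $(A,i)$ is a pivot of $F$. If $i\notin I_F$, give this pair the label $i$. If $i\in I_F$, then it is a pivot of $U$ and $A$ is minimal in $U$. In this case, label it by the group of $z(A,i)$.

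For $i\in I_F$, all the $p_i$ groups occur as labels. To see this, let $(A,i)$ be a pivot of $U$ with $A$ minimal in $U$. A minimal member of $F$ inside $A$ intersects $\bar A+i$, so it contains $i$. It therefore belongs to $U$, and equals $A$.

Consider minimal members $A,B$ of $F$. They agree if $A\cap B\not\subseteq I_F$. Otherwise both are minimal in $U$, and $(A,i)$ and $(B,i)$ are pivots of $U$ for all $i\in A\cap B$. Suppose that one of them, say $B$, is in $U_0$. By Step 1 or the Claim, all but a $2\varepsilon$ fraction of $M_A$ meet at least half of $M_B$ on tracks in $A\cap B$. Choose such an edge that also contains all the hubs $z(A,i)$. By $(*)$ it contains $z(B,i)$ for some $i\in A\cap B$. So $z(A,i)$ and $z(B,i)$ are in one group, and $A$ and $B$ agree.

Thus a pair that fails to agree has both members in $U\setminus U_0$. There are at most $\lg^4k$ such pairs, and we repair each by identifying two labels. Let $n_i$ be the number of families $F\in Q(U)$, other than $F^i$, for which $i$ is essential. Counting labels gives
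\[
\sum_{F\in Q(U)}c(F)\ge\sum_i(p_i+n_i)-|Q(U)|\lg^4k.
\]

Finally, we show that $h_i\le n_i$. We may assume that Step 2 was performed and that $i$ is regular. Let $S\ni i$ be open for $U$. By \eqref{eqRegular}, $(S,i)$ is a pivot of every $F\in Q(U)$ that contains $S$, and it is not a pivot of $U$. So $F^i$ contains no such $S$. This property determines $F^i$, since each complementary pair of open sets has one member containing $i$. Every other $F\in Q(U)$ therefore has a pivot $(S,i)$, and $i$ is essential for it. Hence $n_i=|Q(U)|-1$. By Lemma~\ref{lemUpset}(a), this is at least the number of open sets containing $i$, and so at least $h_i$.

Combining these bounds with \eqref{eqX} proves the lemma, because $\lg^4k+r\lg^2k\le q$.
\end{proof}

\subsection{Colouring the graph}

\begin{proof}[Proof of Theorem~\ref{thmTwo}(ii)]
Take $U_v$, $Z_v$ and $X_v$ from Lemma~\ref{lemLocal} for every vertex $v$, and call the members of the sets $Z_v$ \emph{chosen} hubs. Let
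\[
b(v)=\sum_{F\in Q(U_v)}(c(F)+q).
\]
Give each $F\in\calM_k$ its own set of $2c(F)+2q+1$ colours. There are at most $2\mu(k)+k^{2/3}\lambda(k)$ colours in all. The \emph{list} of $v$ consists of the colours of the families in $Q(U_v)$, and has more than $2b(v)$ members. Call an edge a \emph{conflict} if the lists of its ends intersect.

Let $e=uv$ be a conflict outside $X_u\cup X_v$. Its $Z_u$-type and its $Z_v$-type lie in a common intersecting family, so they share a track. An edge cannot be absorbed at both ends on one track. Nor can it be absorbed at one end while containing a hub of the other. So on this track $e$ contains chosen hubs of both $u$ and $v$.

Let $\Gamma_u$ and $\Gamma_v$ be the groups of these hubs. Charge $e$ to the group whose leftmost hub is further right, say to $\Gamma_v$, with leftmost hub $z$. We claim that $e$ contains $z$ and also a hub of $\Gamma_u$ to the left of $z$. This is clear if all of $\Gamma_u$ lies to the left of $z$. Otherwise some $u$-edge contains hubs of $\Gamma_u$ on both sides of $z$. That edge contains $z$, so it is $e$.

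Hence $e$ contains the chosen hub immediately to the left of $z$. This hub does not belong to $v$, as it would then lie in $\Gamma_v$. So it belongs to $u$. Thus $\Gamma_v$ determines $e$, and no group is charged twice.

It follows that every nonempty $W\subseteq V(G)$ spans at most
\[
\sum_{v\in W}\bigl(\gamma(Z_v)+|X_v|\bigr)\le\sum_{v\in W}b(v)
\]
conflicts. So some $v\in W$ is incident with at most $2b(v)$ conflicts inside $W$. Delete such vertices one at a time, and colour them greedily from their lists in the reverse order. The ends of a conflict receive different colours, and the ends of any other edge have disjoint lists. The asymptotic form of the bound follows from \eqref{eqMu}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corExact}]
By Theorem~\ref{thmTwo}, the formula holds for every large $n$ outside the intervals
\[
\bigl(2\mu(k),\ 2\mu(k)+k^{2/3}\lambda(k)\bigr].
\]
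By \eqref{eqGrowth} and \eqref{eqMu}, the $k$th interval has length $o(\mu(k))$, and $\mu(k+1)/\mu(k)\to\infty$. So their union has density zero.
\end{proof}

\section{Concluding remarks}

Let $k$ be large and let $\lambda(k)<n\le\lambda(k+1)$. As $G$ ranges over the graphs of chromatic number $n$, the track number of $L(G)$ takes exactly the values $k$ and $k+1$ if $n\le2\mu(k)$. It takes only the value $k+1$ if $n>2\mu(k)+k^{2/3}\lambda(k)$. We have not decided whether the value $k$ occurs in the short interval between these ranges. We suspect that the formula for $\tau(L(K_n))$ in Corollary~\ref{corExact} holds for all large $n$.

For chordal covers, our results place the corresponding threshold between $2\mu(k)$ and $(5k2^k+1)\lambda(k)$. Lemma~\ref{lemTrack}(b) relies on an interval having only two ends, so finding this threshold asymptotically needs a further idea.

\end{document}
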